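\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Kb}{K^{\mathrm{alg}}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\hM}{\widehat{M}}

\title[The adelic Mordell--Lang problem for Drinfeld modules]{The adelic Mordell--Lang problem for Drinfeld modules of special characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
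In this article we decide which non-isotrivial Drinfeld $A$-modules $\varphi$ of special characteristic over a global function field satisfy the adelic Mordell--Lang principle. For a subvariety $X\subset\Ga^g$ and a finitely generated submodule $\Gamma$, the principle says that every adelic point of $X$ in the closure of $\Gamma$ is a limit of points of $X\cap\Gamma$. It is the analogue of the statement that the Brauer--Manin obstruction is the only obstruction on subvarieties of abelian varieties.

We prove the principle for every $X$ when $\Gamma$ is stable under the centre of $\End(\varphi)$, and so for all $X$ and $\Gamma$ when $\End(\varphi)=A$. We also show that it is false in general. In every positive characteristic there is a line in $\Ga^2$ which meets a cyclic submodule modulo every non-zero ideal but does not meet it. Finally, we give a condition on endomorphisms which is necessary and sufficient for the principle to hold.
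\end{abstract}

\maketitle

\section{Introduction}

A standard way to show that a subvariety of an abelian variety has no rational point is to check that it misses the Mordell--Weil group modulo a suitable ideal. Scharaschkin \cite{Sch} related this test to the Brauer--Manin obstruction. Its expected success leads to an adelic form of the Mordell--Lang conjecture, studied by Stoll \cite{St}. Over global function fields, Poonen and Voloch \cite{PV} proved the adelic statement for coset-free subvarieties of a large class of abelian varieties, using Hrushovski's theorem \cite{Hr}.

Denis \cite{De2} formulated the Mordell--Lang problem for Drinfeld modules. In special characteristic, Ghioca \cite{Gh} proved that for a non-isotrivial module, a subvariety meets a finitely generated submodule in finitely many cosets of subgroups. Ghioca and Scanlon \cite{GS} took up the adelic problem. Under various hypotheses they showed that passing to the adelic closure of the submodule creates no new solutions. In special characteristic their results concern subvarieties containing no translate of a positive-dimensional algebraic subgroup.

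Here we treat arbitrary subvarieties, for all non-isotrivial modules of special characteristic over a global function field. The answer depends on the module, and it is governed by a ring of endomorphisms introduced by Pink \cite{P06}.

\subsection{Notation and setup}
Let $A$ be the ring of functions on a smooth projective curve over a finite field of characteristic $p$ which are regular away from one closed point. Let $K$ be a global function field of characteristic $p$. Write $\tau(x)=x^p$, so that $K\{\tau\}$ is the ring of additive polynomials. An additive polynomial is called \emph{non-constant} if its degree in $\tau$ is positive.

Let $\varphi:A\to K\{\tau\}$ be a Drinfeld module of \emph{special characteristic}, which means that $\varphi_a$ is inseparable for some $a\ne0$. We assume that $\varphi$ is \emph{non-isotrivial}: over $\Kb$ it is not isomorphic to a module defined over a finite field. We write $\End(\varphi)$ for its endomorphism ring over $\Kb$. Additive polynomials act diagonally on $G=\Ga^g$.

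Let $\Omega$ be a set of places of $K$ of Dirichlet density one. Give $K_\Omega=\prod_{v\in\Omega}K_v$ the product topology, and let a bar denote closure in $G(K_\Omega)$. For a closed subvariety $X\subset G$ over $K$, possibly reducible, and a finitely generated $A$-submodule $\Gamma\subset G(K)$, the \emph{adelic Mordell--Lang principle} is the equality
\begin{equation}\label{AML}
X(K_\Omega)\cap\overline{\Gamma}=\overline{X(K)\cap\Gamma}.
\end{equation}
The inclusion $\supset$ always holds. The equality implies the local-global principle
\begin{equation}\label{LG}
X(K_\Omega)\cap\overline{\Gamma}\neq\emptyset\ \Longrightarrow\ X(K)\cap\Gamma\neq\emptyset.
\end{equation}

\subsection{The main results}
The first result places no condition on $X$.

\begin{theorem}\label{thmA}
If $\Gamma$ is stable under the centre of $\End(\varphi)$, then \eqref{AML} holds for all $X$ and $\Omega$.

In particular, if $\End(\varphi)=A$, then \eqref{AML} holds for all $X$, $\Gamma$ and $\Omega$.
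\end{theorem}

\begin{corollary}\label{corA}
There is an algorithm which takes $K$, $\varphi$, equations for $X$ and generators of a module $\Gamma$ as in Theorem \ref{thmA}, and decides whether $X(K)\cap\Gamma$ is empty.
\end{corollary}

The second result shows that the hypothesis on $\Gamma$ cannot be dropped, even for a single linear equation.

\begin{theorem}\label{thmB}
Let $m>1$ be prime to $p$, let $K=\FF_{p^m}(\lambda)$, and let $\Omega$ be the set of finite places of $K$. There are a non-isotrivial Drinfeld $\FF_p[t]$-module of special characteristic over $K$, a line $X\subset\Ga^2$ and a cyclic submodule $\Gamma\subset\FF_{p^m}[\lambda]^2$ for which \eqref{LG} is false.
\end{theorem}

To separate the two behaviours, let $\mathcal D(\varphi)$ be the set of those $f\in\Kb\{\tau\}$ which commute with at least one non-constant element of the centre of $\End(\varphi)$.

\begin{theorem}\label{thmC}
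The following conditions on $\varphi$ are equivalent.
\begin{enumerate}
\item The equality \eqref{AML} holds over every finite extension of $K$, for all $g$, $X$, $\Gamma$ and $\Omega$.
\item The implication \eqref{LG} holds over every finite extension of $K$, for all $g$, $X$, $\Gamma$ and $\Omega$.
\item For some non-constant $a\in A$, the polynomial $\varphi_a$ commutes with every element of $\mathcal D(\varphi)$.
\end{enumerate}
\end{theorem}

The positive results are proved in two steps. First we use Hasse derivations to show that the Zariski closure of a $v$-adic limit of points of $\Gamma$ is a coset. This is a reduction of a Mordell--Lang statement to a Manin--Mumford statement. Reductions of this kind for abelian varieties are due to R\"ossler \cite{Ro} and to Benoist, Bouscaren and Pillay \cite{BBP}. Then we use Kummer theory, in the manner of Serre \cite{Se} and Stoll \cite{St}, to find one coset which works at all places. Both steps rest on a homothety in the image of Galois, which is provided by Devic and Pink \cite{DP}.

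The counterexamples come from two rings of endomorphisms which have only constants in common, while their profinite completions share a non-trivial idempotent.

We do not treat isotrivial modules or modules of generic characteristic. Over a global field, the latter case corresponds to the problem for abelian varieties over number fields. Our method does not reach it, since it needs an inseparable endomorphism.

\section{Endomorphism rings, completions and Hasse derivations}

In this section we recall the results that we need and draw some first consequences from them.

We may always replace $K$ by a finite extension and $\Omega$ by the set of places above it. That set again has density one, and the two sides of \eqref{AML} do not change.

\subsection{The ring $B$}
The following statement combines \cite[Theorem 6.2]{P06} with \cite[Theorem 1.2]{DP}.

\begin{theorem}[Pink, Devic--Pink]\label{pink}
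After replacing $K$ by a finite extension and $\varphi$ by an isogenous module, the centre of $\End(\varphi)$ contains an infinite integrally closed subring $B$ with the following properties.
\begin{enumerate}
\item The inclusion of $B$ in $K\{\tau\}$ is a Drinfeld $B$-module $\psi$, of special characteristic $\q_0$ say. The ring $D=\End(\psi)$ lies in $K\{\tau\}$, has centre $B$, and equals $\mathcal D(\varphi)$.
\item Let $T'\subset\Ks$ be the torsion of $\psi$ of order prime to $\q_0$. There are a generator $u\in B$ of a positive power of $\q_0$ and an element $\sigma\in\Gal(\Ks/K)$ such that $\sigma(x)=u(x)$ for all $x\in T'$.
\end{enumerate}
\end{theorem}

Unless stated otherwise we assume that $\varphi$ has been replaced in this way, and we keep the notation of Theorem \ref{pink}. The ring $D$ is finite over $B$, and $B$ is finite over $\FF_p[w]$ for each non-constant $w\in B$. The word \emph{torsion} refers to the action of $B$.

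The polynomial $u$ is inseparable, so $u^j(x)$ is a polynomial in $x^{p^j}$. Moreover
\begin{equation}\label{notpure}
\#\{x\in\Kb: u(x)=0\}>1.
\end{equation}
Otherwise $u$ could be rescaled to a power $\tau^n$. The polynomials $\varphi_a$ commute with $u$, so they would then have coefficients in $\FF_{p^n}$, contrary to non-isotriviality.

The next lemma lets us return to the original module.

\begin{lemma}\label{isog}
Let $h\in K\{\tau\}$ be non-zero, let $\Gamma\subset G(K)$ be a subgroup, and suppose that the preimage $\Gamma'$ of $\Gamma$ under $h$ in $G(\Kb)$ lies in $G(K)$. Put $X'=h^{-1}(X)$. If \eqref{AML} holds for $(X',\Gamma')$, then it holds for $(X,\Gamma)$. If \eqref{LG} fails for $(X,\Gamma)$, then it fails for $(X',\Gamma')$.
\end{lemma}

\begin{proof}
If $h(\gamma_j')$ converges with $\gamma_j'\in\Gamma'$, then $(\gamma_j')$ is bounded at every place of $\Omega$ and has a convergent subsequence. Hence $h$ maps $X'(K_\Omega)\cap\overline{\Gamma'}$ onto $X(K_\Omega)\cap\overline\Gamma$. It also maps $X'(K)\cap\Gamma'$ onto $X(K)\cap\Gamma$. Both assertions follow.
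\end{proof}

\subsection{Divisibility over the separable closure}
The \emph{saturation} of a $B$-submodule $M\subset K$ is the set of $x\in K$ with $b(x)\in M$ for some non-zero $b\in B$. The following fact is well known (cf.\ \cite{Po}).

\begin{lemma}\label{tame}
The saturation of a finitely generated $B$-submodule $M\subset K$ is finitely generated.
\end{lemma}

\begin{proof}
The canonical height $\hat h$ of \cite{De1} is subadditive, differs from the Weil height by a bounded function, and satisfies $\hat h(b(x))=p^{\deg_\tau b}\,\hat h(x)$. Let $\gamma_1,\dots,\gamma_s$ generate $M$ over $\FF_p[u]$. An element $x$ of the saturation satisfies $b(x)=\sum b_i(\gamma_i)$ with $b,b_i\in\FF_p[u]$ and $b\neq0$. By division with remainder we can change $x$ modulo $M$ so that $\deg b_i<\deg b$. Then $\hat h(x)\le\sum\hat h(\gamma_i)$, which leaves finitely many $x\in K$.
\end{proof}

\begin{lemma}\label{septors}
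The group $T_0$ of points of $\Ks$ killed by a power of $u$ is finite.
\end{lemma}

\begin{proof}
Suppose that it is infinite. The quotients $\psi_n=\psi/(T_0\cap\ker u^n)$ are defined over $K$ and receive separable isogenies from $\psi$. Over a global field there are only finitely many isomorphism classes of such modules \cite{P12}. So $\psi_n\simeq\psi_{n'}$ for some $n<n'$. This gives a non-constant separable endomorphism $f$ of $\psi_n$ which divides a power of $u$ in $\End(\psi_n)$.

Let $E$ be the fraction field of $B$. The division algebra $\Delta=\End(\psi_n)\otimes_BE\simeq D\otimes_BE$ has centre $E$. Let $c\in B$ be the constant term of the minimal polynomial of $f$ over $E$. By Wedderburn's factorization theorem \cite[(16.9)]{Lam}, $\pm c$ is a product of conjugates of $f$ in $\Delta$. The degree in $\tau$ and the order of vanishing in $\tau$ extend to homomorphisms $\Delta^\times\to\mathbb Z$. Therefore $c$ acts on $\psi_n$ by a non-constant separable polynomial, so $c$ is a non-unit prime to $\q_0$.

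On the other hand, the reduced norm of $f$ is a positive power of $c$ up to sign, and it divides a power of $u$ in $B$. This is a contradiction.
\end{proof}

\begin{corollary}\label{divis}
There is an $e\geq0$ such that $K\cap u^n(\Ks)\subset u^{n-e}(K)$ for all $n\ge e$. Moreover $\bigcap_nu^n(\Ks)\subset T'$.
\end{corollary}

\begin{proof}
Choose $e$ with $u^e(T_0)=0$. If $y\in\Ks$ and $u^n(y)\in K$, then the conjugates of $y$ lie in $y+T_0$, so $u^e(y)\in K$. This proves the first assertion.

For the second, take $x$ in the intersection and enlarge $K$ separably so that $x\in K$. By the first assertion, $x$ is divisible by every power of $u$ in the saturation of $Bx$. That module is finitely generated, so $x$ is torsion of order prime to $\q_0$.
\end{proof}

\subsection{The module $\hM$}
Let $M\subset K$ be a finitely generated saturated $D$-submodule. Put
$$\hM=\varprojlim_{0\ne b\in B}M/bM=M\otimes_B\widehat B=\prod_\q M\otimes_BB_\q,$$
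where $B_\q$ is the completion at the maximal ideal $\q$. Completion is exact on finitely generated modules, and a finitely generated module has the same torsion submodule as its completion.

A place $v$ is \emph{good} for $M$ if $D\subset\Ou_v\{\tau\}$, the leading coefficient of $u$ is a unit at $v$, and $M\subset\Ou_v$. Almost all places are good. Given the first two conditions, the third is preserved by saturation. At a good place $\Ou_v$ is a profinite $D$-module, so the inclusion of $M$ extends to a continuous $D$-linear map
$$\hM\longrightarrow\Ou_v,\qquad z\longmapsto z_v.$$
We fix a $K$-embedding of $\Kb$ in $K_v^{\mathrm{alg}}$ for each $v$.

\begin{lemma}\label{oneplace}
Let $z\in\hM$ satisfy $z_{v_0}=0$ at one good place $v_0$. Then the $\q_0$-component of $z$ is zero, and $z_v\in T'$ at every good place $v$.
\end{lemma}

\begin{proof}
For $n\geq e$ write $z=\gamma+u^n(z')$ with $\gamma\in M$ and $z'\in\hM$. Then $\gamma=-u^n(z'_{v_0})$. So $z'_{v_0}$ is algebraic over $K$, and it is separable because it lies in $K_{v_0}$. Corollary \ref{divis} and saturation give $\gamma\in u^{n-e}(M)$. Thus $z\in u^{n-e}(\hM)$ for all $n\ge e$, which is the first assertion.

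The powers of $u$ tend to zero on the maximal ideal $\m_v$ of $\Ou_v$. Hence the prime-to-$\q_0$ part of the profinite module $\Ou_v$ injects into $\Ou_v/\m_v$. It is therefore finite, so it lies in $T'$. It contains $z_v$ by the first assertion.
\end{proof}

\subsection{Hasse derivations}\label{hasse}
A \emph{Hasse derivation} of an $\FF_p$-algebra $S$ is a ring homomorphism
$$\partial:S\longrightarrow S[[\varepsilon]],\qquad \partial(f)=\sum_{i\ge0}\partial_i(f)\varepsilon^i,\qquad\partial_0=\mathrm{id}.$$
A Hasse derivation of a field extends uniquely to any separable algebraic extension.

Put $k=\Ks$ and choose $\lambda\in K\setminus K^p$. We give $k$ the Hasse derivation with $\partial(\lambda)=\lambda+\varepsilon$. The kernel of $\partial_1$ on $k$ is $k^p$. A \emph{Hasse $k$-algebra} is a $k$-algebra with a Hasse derivation extending this one. Tensor products over $k$ of Hasse $k$-algebras are again Hasse $k$-algebras.

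Write $u^j=\sum_{l\ge j}c_{jl}\tau^l$. Since $\partial(x^{p^l})\equiv x^{p^l}\bmod\varepsilon^{p^l}$, every element $x$ of a Hasse $k$-algebra satisfies
\begin{equation}\label{deriv}
\partial_i\bigl(u^j(x)\bigr)=\sum_{l\ge j}\partial_i(c_{jl})\,x^{p^l}\qquad\text{for }i<p^j.
\end{equation}

\section{The subvariety attached to a local point}

In this section we show that the Zariski closure of $z_v$, for $z\in\hM^g$, is a coset. Varieties are reduced and taken over $\Kb$. A \emph{special subgroup} of $G$ is a connected algebraic subgroup stable under $B$. A \emph{special coset} is a translate of a special subgroup by a point of $G(\Kb)$.

\subsection{Torsion points}

\begin{lemma}\label{equations}
Let $H\subset G$ be a connected algebraic subgroup stable under $w=u^m$ for some $m\ge1$. Then there are a non-zero $c\in B$ and a matrix $\theta_H\in\mathrm{Mat}_g(D)$ such that $(c-\theta_H)(G)\subset H$ and $H$ is the identity component of the reduced kernel of $\theta_H$. In particular $H$ is special.
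\end{lemma}

\begin{proof}
Let $d=\dim H$ and choose a coordinate projection $\pi:G\to\Ga^d$ which restricts to an isogeny on $H$. The kernel of $\pi|_H$ is a finite group scheme stable under $w$. A power of $w$ kills its connected part, and a non-zero polynomial in $w$ kills its points. So it is killed by some non-zero $c\in\FF_p[w]$.

Hence $c=\rho\pi$ on $H$ for a homomorphism $\rho:\Ga^d\to H$. This $\rho$ commutes with $w$, so its entries lie in $\mathcal D(\varphi)=D$. Put $\theta_H=c-\rho\pi$. The kernel of $\theta_H$ contains $H$. It meets $\ker\pi$ inside the finite group $\ker c$, so it has dimension $d$. The last assertion holds because $B$ commutes with $\theta_H$.
\end{proof}

The next proof follows the method of Lang and Hindry, which uses a Galois homothety (cf.\ \cite{Hi}).

\begin{proposition}\label{MM}
Let $F\subset G(\Kb)$ be finite. The Zariski closure of any subset of $F+T'^g$ is a finite union of special cosets.
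\end{proposition}

\begin{proof}
It suffices to show that an irreducible subvariety $Y$ in which $Y\cap T'^g$ is dense is a special coset. Some power $\sigma^m$ fixes a field of definition of $Y$. Then $w=u^m$ maps $Y\cap T'^g$ into $Y$. Since $w$ is a finite map, $w(Y)=Y$.

Let $\delta$ be the number of zeros of $w$ in $\Kb$. Then $\delta>1$ by \eqref{notpure}. Put $d=\dim Y$ and choose a dominant coordinate projection $Y\to\Ga^d$. It is generically finite and commutes with $w$. So $w^n:Y\to Y$ has separable degree $\delta^{nd}$.

Let $S$ be the reduced stabilizer of $Y$. The fibre of $w^n|_Y$ through a generic point $y$ consists of the points $y+\kappa$ with $\kappa\in S(\Kb)$ and $w^n(\kappa)=0$. Therefore
$$\#\bigl(S(\Kb)\cap\ker w^n\bigr)=\delta^{nd}.$$
The identity component $H$ of $S$ also satisfies $w(H)=H$, and it is its own stabilizer. The same formula applied to $H$ gives $\delta^{nd}\le[S:H]\,\delta^{n\dim H}$ for all $n$. Hence $\dim H\geq d$, and $Y$ is a translate of $H$. The group $H$ is special by Lemma \ref{equations}.
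\end{proof}

\subsection{Infinitely divisible points}

\begin{proposition}\label{sharp}
Let $L$ be a Hasse $k$-algebra which is a domain. Let $\xi_0,\xi_1,\ldots\in G(L)$ satisfy $\xi_n=u(\xi_{n+1})$. Then the Zariski closure $Y$ of $\xi_0$ over $k$ is a special coset.
\end{proposition}

\begin{proof}
Since $k$ is separably closed, $Y$ is geometrically irreducible. By Proposition \ref{MM} it suffices to show that $Y\cap T'^g$ is dense in $Y$.

Let $d=\dim Y$, and choose a coordinate projection $\pi:G\to\Ga^d$ such that the coordinates of $\pi\xi_0$ are algebraically independent over $k$. Consider the subalgebras
$$S_0=k[\pi\xi_n:n\ge0]\ \subset\ S=k[\xi_n:n\ge0]$$
of $L$. Both are stable under $\partial$ by \eqref{deriv}. Choose a non-zero $h\in k[\pi\xi_0]$ such that $k[\xi_0][1/h]$ is finite over $k[\pi\xi_0][1/h]$. Each coordinate of $\xi_n$ is integral over $k[\xi_0]$, so $S[1/h]$ is integral over $S_0[1/h]$.

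Take $\eta_0\in T'^d$ with $h(\eta_0)\ne0$. As $u$ is bijective on $T'$, there are $\eta_n\in T'^d$ with $\eta_n=u(\eta_{n+1})$. The ring $S_0$ is the increasing union of the polynomial rings $k[\pi\xi_n]$, so $\pi\xi_n\mapsto\eta_n$ defines a $k$-algebra map $S_0\to k$. This map commutes with $\partial$, because \eqref{deriv} holds on both sides. Its kernel $\m$ is therefore stable under every $\partial_i$.

Choose a prime $\p$ of $S$ above $\m$, and let $\p'$ be the kernel of
$$S\xrightarrow{\ \partial\ }S[[\varepsilon]]\longrightarrow(S/\p)[[\varepsilon]].$$
Then $\p'$ is prime and $\m\subset\p'\subset\p$. Since $S/\m S$ is integral over $k$, we get $\p'=\p$. So $\partial$ descends to $k'=S/\p$, which is an algebraic, and hence purely inseparable, field extension of $k$.

If $x\in k'$ and $x^p\in k$, then $\partial_1(x^p)=0$. This forces $x^p\in k^p$ and $x\in k$. Hence $k'=k$.

The images of the $\xi_n$ modulo $\p$ now lie in $G(k)$. By Corollary \ref{divis}, the image of $\xi_0$ is a point of $Y\cap T'^g$, and it projects to $\eta_0$. The possible points $\eta_0$ are dense in $\Ga^d$. Thus $Y\cap T'^g$ is dense in $Y$.
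\end{proof}

We pass from divisible points to limits of rational points by means of the difference map of Faltings and Zhang (cf.\ \cite{Zh}).

\begin{theorem}\label{local}
Let $v$ be good for $M$ and let $z\in\hM^g$. The Zariski closure $Z$ of $z_v$ over $\Ks$ is a special coset $y+H$, with $y$ and $H$ defined over $\Ks$.
\end{theorem}

\begin{proof}
In Section \ref{hasse} take $\lambda$ to be a uniformizer at $v$. Taylor expansion in $\lambda$ is a Hasse derivation of $K_v$, and it makes $L=K_v^{\mathrm{sep}}$ a Hasse $k$-algebra. Since $\lambda\notin L^p$, the extension $L/k$ is separable. As $k$ is separably closed, all tensor powers of $L$ over $k$ are domains, and $Z$ is geometrically integral.

Starting from $z_0=z$, write $z_n=\gamma_n+u(z_{n+1})$ with $\gamma_n\in M^g$ and $z_{n+1}\in\hM^g$. Fix $N\geq1$. For $0\le j\le N$ let $P_n^{(j)}$ be the image of $(z_n)_v$ under the $j$-th inclusion of $L$ in $L^{\otimes(N+1)}$. The points
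$$\xi_n=\bigl(P_n^{(1)}-P_n^{(0)},\dots,P_n^{(N)}-P_n^{(0)}\bigr)$$
of $G^N$ satisfy $\xi_n=u(\xi_{n+1})$, since the terms $\gamma_n$ cancel.

The Zariski closure of $\xi_0$ is the closure $W_N$ of the image of
$$Z^{N+1}\longrightarrow G^N,\qquad(x_0,\dots,x_N)\longmapsto(x_1-x_0,\dots,x_N-x_0).$$
It contains $0$, so it is a special subgroup by Proposition \ref{sharp}.

Put $H=W_1$. Then $W_N\subset H^N$. Taking all but one of $x_1,\dots,x_N$ equal to $x_0$ shows that $W_N$ contains each factor of $H^N$. Hence $W_N=H^N$, and $N\dim H\le(N+1)\dim Z$ for every $N$. It follows that $\dim H\le\dim Z$.

Finally choose $y\in Z(k)$. Then $Z\subset y+H$, and the dimensions force equality.
\end{proof}

\section{The maps $z\mapsto z_v$}

We now compare different places. Here $\Omega$ is a set of good places of density one.

\begin{theorem}\label{support}
Let $z_1,\dots,z_n\in\hM^g$. Suppose that the sets $\{v\in\Omega:(z_i)_v=0\}$ are non-empty and cover $\Omega$. Then one of the $z_i$ is torsion.
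\end{theorem}

\begin{proof}
Suppose not. Replacing each $z_i$ by one of its non-torsion coordinates, we may assume $g=1$. By Lemma \ref{oneplace}, the $\q_0$-component of every $z_i$ is zero.

Let $K'=K(T')$ and $N=\Gal(\Ks/K')$. For $b\in B$ prime to $\q_0$, choose $\gamma_{i,b}\in M$ congruent to $z_i$ modulo $b\hM$. Then choose $\beta_{i,b}\in\Ks$ with $b(\beta_{i,b})=\gamma_{i,b}$. The homomorphisms
$$N\longrightarrow\psi[b],\qquad\nu\longmapsto\nu\beta_{i,b}-\beta_{i,b}$$
do not depend on these choices. They form a continuous homomorphism $c_i$ from $N$ to the torsion-free $B$-module $\varprojlim_b\psi[b]$.

We claim that $N=\bigcup_i\ker c_i$. Fix $\nu\in N$ and $b$. By the Chebotarev density theorem, the restriction of $\nu$ to $K(\psi[b],\beta_{1,b},\dots,\beta_{n,b})$ is the Frobenius element of an unramified place above some $v\in\Omega$. For some $i$ we have $(z_i)_v=0$, and so $\gamma_{i,b}\in b(K_v)$. Also $\psi[b]\subset K_v$, because $\nu$ fixes $\psi[b]$. Hence all the roots of $b(x)=\gamma_{i,b}$ lie in $K_v$, and $\nu$ fixes $\beta_{i,b}$. As $b$ runs through a cofinal sequence for divisibility, one index $i$ occurs infinitely often. For this index $c_i(\nu)=0$, which proves the claim.

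Some $\ker c_i$ therefore has positive Haar measure, so $c_i(N)$ is finite. The relation $c_i(\sigma\nu\sigma^{-1})=u\,c_i(\nu)$ shows that $c_i(N)$ is stable under $u$. A finite $u$-stable subgroup of a torsion-free $B$-module is zero. Hence $\beta_{i,b}\in K'$ for all $b$.

Write $\beta=\beta_{i,b}$ and $\beta'=\sigma\beta-u(\beta)$. The image of $\sigma$ is central in $\Gal(K'/K)$, since it acts on $T'$ as a scalar. So for $\rho\in\Gal(K'/K)$ we have
$$\rho\beta'-\beta'=(\sigma-u)(\rho\beta-\beta)=0,$$
as $\rho\beta-\beta\in T'$. Thus $\beta'\in K$ and $b(\beta')=(1-u)(\gamma_{i,b})$. By saturation, $\beta'\in M$.

It follows that $(1-u)(z_i)\in b\hM$ for all $b$ prime to $\q_0$. Since the $\q_0$-component of $z_i$ vanishes, $(1-u)(z_i)=0$. So $z_i$ is torsion, a contradiction.
\end{proof}

\section{The adelic Mordell--Lang principle}

\begin{theorem}\label{core}
Let $\Gamma$ be a subgroup of $M^g$ which is stable under some non-constant $w\in B$. Then \eqref{AML} holds for all $X$ and $\Omega$.
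\end{theorem}

\begin{proof}
Put $R=\FF_p[w]$, so that $\Gamma$ is a finitely generated $R$-module. Let $P\in X(K_\Omega)$ be the limit of a sequence $\gamma_j\in\Gamma$.

\smallskip
\emph{Step 1: reduction to a profinite limit.} Small balls around $0$ in $K_v$ are stable under $u$, and $B$ is finite over $\FF_p[u]$. Hence the compact open $B$-submodules of $K_v$ form a basis of neighbourhoods of $0$. Choose such a submodule $U_v$ for each $v\in\Omega$, with $U_v=\Ou_v$ at the good places.

For some $j_0$, all the differences $\gamma_j-\gamma_{j_0}$ with $j\ge j_0$ lie in $\prod_vU_v^g$. Translating $X$ and $P$ by $-\gamma_{j_0}$ and shrinking $\Gamma$, we may assume that $\Gamma\subset\prod_vU_v^g$.

This product is a profinite $R$-module. So $\overline\Gamma$ is the image of a continuous map from $\widehat\Gamma=\Gamma\otimes_R\widehat R$, which is a closed submodule of $\hM^g$. Choose $z\in\widehat\Gamma$ mapping to $P$. It suffices to show that $z$ lies in the closure of $X(K)\cap\Gamma$ in $\widehat\Gamma$.

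For this purpose we may enlarge $K$ and $M$ and discard from $\Omega$ the places which are not good. At the remaining places $z_v\in X(K_v)$.

\smallskip
\emph{Step 2: finitely many cosets contain all the points $z_v$.} Let $Z_v\subset X$ be the Zariski closure of $z_v$ over $\Kb$. Choose $v_0\in\Omega$ with $\dim Z_{v_0}$ minimal. By Theorem \ref{local}, $Z_{v_0}=y+H$ with $H$ special, and we may assume that $y$ and $H$ are defined over $K$. Take $c$ and $\theta=\theta_H$ from Lemma \ref{equations}.

The point $\theta(y)=\theta(z_{v_0})$ is integral at $v_0$. We can therefore enlarge $M$ so that $\theta(y)\in M^g$ while $v_0$ stays good. Lemma \ref{oneplace}, applied to the coordinates of $\theta(z)-\theta(y)$, gives $\theta(z_v-y)\in T'^g$ for all $v\in\Omega$. Consequently
$$c(z_v-y)=(c-\theta)(z_v-y)+\theta(z_v-y)\in H+T'^g.$$
Both $H$ and $T'$ are divisible by $c$. So $z_v\in y+\xi_v+H$ for some $\xi_v\in T'^g+(\ker c)(\Kb)$.

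Thus $Z_v\subset y+\xi_v+H$, and equality holds by the choice of $v_0$. Every $\xi_v$ therefore lies in the closed set $\{x: y+x+H\subset X\}$. By Proposition \ref{MM}, the Zariski closure of the set of all $\xi_v$ is a finite union of special cosets. Adding $y+H$, we obtain special cosets
$$y_i+H_i\subset X\qquad(1\le i\le n)$$
such that each $z_v$ lies in one of them. Add their Galois conjugates to the list, and enlarge $K$ and $M$ so that each $H_i$ is defined over $K$ and $y_i\in M^g$. Then omit the cosets which contain no $z_v$ with $v\in\Omega$.

\smallskip
\emph{Step 3: one coset suffices.} By Theorem \ref{support}, $\theta_{H_i}(z-y_i)$ is torsion for some $i$. Let $N=M^g\cap H_i(K)$, a $B$-submodule of $M^g$. The map $M^g/N\to M^g$ induced by $\theta_{H_i}$ has finite kernel, and hence so does its completion. So the class of $z-y_i$ in $\hM^g/\widehat N$ is torsion, and it lies in $M^g/N$.

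Write $z\in y_i+x+\widehat N$ with $x\in M^g$, and choose $v$ with $z_v\in y_i+H_i$. The image of $\widehat N$ at $v$ lies in $H_i(K_v)$, so $x\in H_i(K)$. Therefore $z\in y_i+\widehat N$.

\smallskip
\emph{Step 4: conclusion.} Both $\Gamma$ and $N$ are $R$-submodules of $M^g$. We have $y_i\in\widehat\Gamma+\widehat N$, and $M^g/(\Gamma+N)$ embeds in its completion. So $y_i\in\Gamma+N$, and we may assume that $y_i\in\Gamma$. Since $\widehat R$ is flat over $R$,
$$z-y_i\in\widehat\Gamma\cap\widehat N=(\Gamma\cap N)\otimes_R\widehat R.$$
Hence $z$ is a limit of points of $y_i+(\Gamma\cap N)$, and these points lie in $X(K)\cap\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\varphi$ be the given module, and let $h:\varphi'\to\varphi$ be an isogeny with $\varphi'$ as in Theorem \ref{pink}. The $A$-module $\Gamma'=h^{-1}(\Gamma)$ is finitely generated. After a finite extension of $K$ it lies in some $M^g$.

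The isogeny $h$ identifies the centres of $\End(\varphi)$ and $\End(\varphi')$ with two orders of the same field. So there are a non-constant $w\in B$ and a central $w_1\in\End(\varphi)$ with $hw=w_1h$. Then $\Gamma'$ is stable under $w$. Now apply Theorem \ref{core} and Lemma \ref{isog}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Choose a non-empty finite set of places outside which $\varphi$, $\Gamma$ and the equations of $X$ are integral. Let $\Omega$ be its complement, and let $\Ou$ be the ring of elements integral at all places of $\Omega$. For a non-zero ideal $I\subset\Ou$, the image of $\Gamma$ in $(\Ou/I)^g$ is finite and computable.

Search in parallel for a point of $X(K)\cap\Gamma$, and for an ideal $I$ such that the equations of $X$ have no solution in this image. If there is no such $I$, then $X(K_\Omega)\cap\overline\Gamma\ne\emptyset$ by compactness. In that case the first search succeeds by Theorem \ref{thmA}.
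\end{proof}

\section{The case of a finite intersection $\varphi(A)\cap B$}

Step 4 above used a ring over which both $\Gamma$ and $N$ are finitely generated modules. We now show that the principle fails when $\varphi(A)$ and $B$ have only constants in common.

\subsection{The general obstruction}

\begin{proposition}\label{fail}
Let $\varphi$ be as in Theorem \ref{pink}, and suppose that $\varphi_a\notin B$ for every non-constant $a\in A$. Then \eqref{LG} fails for some curve $X$, some $A$-module $\Gamma$ of rank one and some cofinite set $\Omega$.
\end{proposition}

\begin{proof}
Identify $A$ with $\varphi(A)$, and let $C\subset D$ be the commutative ring generated by $A$ and $B$. It lies in both $\End(\varphi)$ and $D$, so it is finite over $A$ and over $B$. Suppose that $n$ elements generate it as a module over each. Its completion
$$\widehat C=C\otimes_A\widehat A=C\otimes_B\widehat B$$
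is the product of its completions at all maximal ideals.

Take a prime number $\ell>n$ which exceeds the degree over $\FF_p$ of some residue field of $C$. Let $e\in\widehat C$ be the idempotent supported at the maximal ideals whose residue degree over $\FF_p$ is divisible by $\ell$. Such ideals exist on every curve over a finite field, so $e\neq0,1$.

The residue field extensions of $C/A$ and $C/B$ have degree less than $\ell$. Thus the value of $e$ at a maximal ideal depends only on its contraction to $A$, and also only on its contraction to $B$. Hence $e\in\widehat A\cap\widehat B$. Choose maximal ideals $\p_1,\p_2$ of $A$ with $e\equiv0\bmod\p_1$ and $e\equiv1\bmod\p_2$. Then choose $a_0\in A$ with $a_0\equiv e\bmod\p_1\p_2$.

Let $f_1=1,f_2,\dots,f_g$ generate $D$ as a $B$-module, and let $x\in K$ be non-torsion. Define
$$H=\{(f_1(y),\dots,f_g(y)):y\in\Ga\},\qquad\gamma=(f_1(x),\dots,f_g(x)),$$
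$$X=H-\varphi_{a_0}(\gamma),\qquad\Gamma=\p_1\p_2\cdot\gamma.$$
No non-zero element of $D$ kills $x$, since each divides a non-zero element of $B$. So $\varphi_a(\gamma)\in H$ exactly when $\varphi_a$ commutes with every $f_i$, that is, when $\varphi_a\in B$. This forces $a$ to be constant. No constant is congruent to $a_0$ modulo $\p_1\p_2$. Hence $X(K)\cap\Gamma=\emptyset$.

Let $M$ be the saturation of $Dx$ and let $\Omega$ be its set of good places. Since $e\in\widehat B$ commutes with the $f_i$, we have $(e\gamma)_v\in H(K_v)$ for all $v\in\Omega$. Since $e-a_0\in\p_1\p_2\widehat A$, the image of $(e-a_0)\gamma$ in $G(K_\Omega)$ lies in $\overline\Gamma$. It is therefore a point of $X(K_\Omega)\cap\overline\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{isog}, conditions (1) and (2) depend only on the isogeny class of $\varphi$.

The same is true of (3). Indeed, an isogeny $h:\varphi'\to\varphi$ identifies the two centres with orders of one field. So for each non-constant $w$ in the centre of $\End(\varphi')$, some non-constant $w_1\in\FF_p[w]$ belongs to both centres. Then $h$ is an isogeny of Drinfeld $\FF_p[w_1]$-modules, and it identifies their endomorphism algebras over $\FF_p(w_1)$. Hence, if $\varphi_a$ commutes with $\mathcal D(\varphi)$, then $\varphi'_a$ commutes with everything that commutes with $w$.

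We may therefore assume that $\varphi$ is as in Theorem \ref{pink}. Condition (3) then says that $\varphi_a\in B$ for some non-constant $a$. Now (3) implies (1) by Theorem \ref{core}, (1) implies (2) trivially, and (2) implies (3) by Proposition \ref{fail}.
\end{proof}

\subsection{An explicit line}
The following argument is independent of the rest of the article. Polynomials like $s$ below, for which $s^m$ commutes with more scalars than $s$ does, were used by Ghioca \cite{Gh} to show that $X(K)\cap\Gamma$ need not be a finite union of cosets of $A$-submodules.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Ou=\FF_{p^m}[\lambda]$ and let $\zeta$ generate $\FF_{p^m}$ over $\FF_p$. In $\Ou\{\tau\}$ put
$$s=\lambda\tau+\tau^{m+1},\qquad\varphi_t=s(s-1)(s^m-1),\qquad b=s^m(s^m-1).$$
We have $s\zeta=\zeta^ps$, so $b$ commutes with $\zeta$. The polynomial $\varphi_t$ is monic with lowest term $\lambda\tau$. It therefore defines a non-isotrivial Drinfeld module of special characteristic for $A=\FF_p[t]$.

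Let $\gamma=(\lambda,\zeta\lambda)$, let $H$ be the line $x_2=\zeta x_1$, and set
$$X=H-\varphi_t(\gamma),\qquad\Gamma=A\cdot\varphi_{t^2-t}(\gamma).$$
The points of $X(K)\cap\Gamma$ come from the solutions $a\in t+(t^2-t)A$ of
\begin{equation}\label{line}
\varphi_a(\zeta\lambda)=\zeta\,\varphi_a(\lambda).
\end{equation}

We first show that there is no solution. Write $\varphi_a=F(s)$ with $F=\sum c_iY^i\in\FF_p[Y]$. Then \eqref{line} reads
$$\sum_ic_i\,(\zeta^{p^i}-\zeta)\,s^i(\lambda)=0.$$
The polynomials $s^i(\lambda)$ have the distinct degrees $p^{(m+1)i}$. So $c_i=0$ unless $m$ divides $i$, which means that $F$ is a polynomial in $Y^m$. In particular $F$ has the same order of vanishing at all $m$-th roots of unity. However, $a(0)=0$ and $a(1)=1$, so $a$ vanishes at $t=0$ to some finite order $r\ge1$. Then $F=a\bigl(Y(Y-1)(Y^m-1)\bigr)$ vanishes to order $2r$ at $1$ and to order $r$ at the other $m$-th roots of unity. This is a contradiction, so $X(K)\cap\Gamma=\emptyset$.

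Now let $I\subset\Ou$ be a non-zero ideal. The ring $\FF_p[s]$ acts on $\Ou/I$ through a finite quotient. The elements $\varphi_t$ and $b$ have the same prime factors in $\FF_p[s]$. So for all large $n$, the powers $\varphi_t^{\,n!}$ and $b^{n!}$ have the same image in this quotient, namely an idempotent independent of $n$. Hence
$$\varphi_{t^{n!}}(\zeta\lambda)\equiv b^{n!}(\zeta\lambda)=\zeta\,b^{n!}(\lambda)\equiv\zeta\,\varphi_{t^{n!}}(\lambda)\pmod I.$$
Since $t^2-t$ divides $t^{n!}-t$, the points $\varphi_{t^{n!}-t}(\gamma)$ belong to $\Gamma$. They converge in $\prod_{v\in\Omega}\Ou_v^2$, and the congruences above show that their limit lies in $X(K_\Omega)$.
\end{proof}

\end{document}
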